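\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{{\boldsymbol{k}}}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Freeness and points of high multiplicity]{Free line arrangements and
points of high multiplicity,\\ an approach via addition of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, valid over any field, of the freeness criterion
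of Faenzi and Vall\`es for line arrangements with a point of high
multiplicity. It consists in adding lines one at a time to a pencil. We also
derive Terao's conjecture for at most $12$ lines in characteristic zero,
without Hirzebruch's inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be a field and let $\cA$ be an arrangement of $m\ge 1$ distinct
lines in $\PP^2=\PP^2_\kk$. The vector fields tangent to these lines give rise
to a vector bundle $\cT_\cA$ of rank $2$, and $\cA$ is called {\it free with
exponents $(a,b)$} when
$\cT_\cA\simeq\cO_{\PP^2}(-a)\oplus\cO_{\PP^2}(-b)$. According to Terao's
conjecture (see \cite{OT}), freeness should depend only on the combinatorial
type of $\cA$, that is, on its intersection lattice.

The Chern classes of $\cT_\cA$ are combinatorial, but in general they do not
detect freeness. The main theorem of Faenzi and Vall\`es
\cite[Theorem 2]{FV} says that they do when $\cA$ has a point of high
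multiplicity: if $m=2k+r+1$, $c_2(\cT_\cA)=k(k+r)$ and some point has
multiplicity in $[k,k+r+1]$, then $\cA$ is free. Their proof combines a
description of $\cT_\cA$ as a direct image with a splitting criterion for
vector bundles. Two other approaches have since appeared. That of Abe
\cite{Abe14} works in any characteristic and rests on Yoshinaga's criterion
\cite{Yos} and on exponents of multiarrangements. That of Dimca \cite{Dim17},
see also \cite[Theorem 6.3]{DIM} and \cite[\S 2]{DKP}, uses an explicit
Jacobian syzygy together with the bound of du Plessis and Wall \cite{dPW} and
the characterisation of its equality case. Each time, freeness comes from a
general theorem that turns a numerical equality into a splitting.

Here we prove the criterion without any such theorem (Theorem \ref{main}). We
start from the lines through the given point and add the others one at a time,
as long as a basis of derivations can be updated by an elementary operation.
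If this process stopped early, every remaining line would carry so many
intersection points that $c_2(\cT_\cA)$ would be too large. The argument needs
only divisibility of polynomials and counting. Sheaves serve only to translate
the hypothesis on $c_2$ into a count of points.

The two lemmas we use are known, and we prove both in full. The first is
essentially Terao's polynomial $B$ \cite{Ter}, \cite[\S 4.3]{OT}. The second
is Terao's addition theorem as sharpened by Abe \cite[Corollary 1.2]{Abe14};
its deduction from the polynomial $B$ is a variant of an argument of Hoge,
see \cite[Theorem 2.13]{Abe21}. The closest earlier argument to ours is the
proof of \cite[Theorem 1.6]{Abe14}, which also adds lines to a free
sub-arrangement and sums their numbers of intersection points, but appeals to
Yoshinaga's criterion. Our contribution is to choose the sub-arrangement
maximal in a suitable class, after which a single inequality suffices.

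We then recover Terao's conjecture for at most $12$ lines
\cite[Theorem 5]{FV} (Theorem \ref{twelve}). Larger ranges are now known, see
for instance \cite{AS}, so the interest lies in the proof. An easy estimate
for difference sets replaces both Hirzebruch's inequality, used in \cite{FV},
and the classification carried out in \cite{ACKN}.

\medskip

Section \ref{addition} describes the effect of adding one line. The freeness
criterion is proved in Section \ref{high}. Section \ref{few} contains the
application to arrangements of at most $12$ lines.

\section{Logarithmic derivations and addition of a line}\label{addition}

Set $S=\kk[x,y,z]$, and grade the derivations of $S$ by the degree of their
coefficients. A derivation $\theta$ is {\it tangent} to the line $\{\ell=0\}$
if $\ell$ divides $\theta(\ell)$. For a non-empty arrangement $\cB$, let
$D(\cB)$ be the module of derivations tangent to all lines of $\cB$, modulo
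multiples of the Euler derivation. Its associated sheaf is $\cT_\cB$, denoted
by $\cT_{\PP^2}(-\log D_\cB)$ in \cite{FV}. We write $c_i(\cB)$ for the
integer $c_i(\cT_\cB)$.

One may identify $D(\cB)$ with the tangent derivations that kill the equation
of one chosen line of $\cB$. This is the kernel of a map of graded free
modules, so $\cT_\cB$ is locally free and $D(\cB)_d=\HH^0(\PP^2,\cT_\cB(d))$.
Thus $\cB$ is free with exponents $(a,b)$ exactly when $D(\cB)$ has a
homogeneous basis of degrees $a,b$, and then $c_1(\cB)=-a-b$ and
$c_2(\cB)=ab$. A single line is free with exponents $(0,0)$.

The {\it multiplicity} $\mu_p$ of a point $p$ of $\cB$ is the number of lines
of $\cB$ through it. Choosing coordinates with $p=\{x=y=0\}$, we set, for
$\theta\in D(\cB)$:
\[
\Delta_p(\theta)=x\,\theta(y)-y\,\theta(x).
\]
Replacing $x,y$ by another basis of the linear forms vanishing at $p$
multiplies $\Delta_p(\theta)$ by a non-zero constant. As the equation of any
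line through $p$ belongs to such a basis, {\it $\Delta_p(\theta)$ is divisible
by the equations of the $\mu_p$ lines of $\cB$ through $p$}.

Now let $H=\{\alpha=0\}$ be a line not in $\cB$, meeting the lines of $\cB$ in
$n=n(\cB,H)$ distinct points. The module $D(\cB\cup\{H\})$ is the kernel of:
\[
\rho:D(\cB)\to S/(\alpha),\qquad \theta\mapsto\theta(\alpha)\bmod\alpha.
\]
Let $\beta\in S/(\alpha)$ be a binary form with a zero of order $\mu_p-1$ at
each of these $n$ points $p$, and no other zero. Its degree is $|\cB|-n$.

\begin{lem}\label{gcd}
The greatest common divisor of the elements of the image of $\rho$ is $\beta$.
\end{lem}

\begin{proof}
Let $p$ be one of the $n$ points, and take coordinates with $p=\{x=y=0\}$ and
$\alpha=y$. Reducing $\Delta_p(\theta)$ modulo $y$, we see that $x^{\mu_p}$
divides $x\rho(\theta)$. Hence $\beta$ divides every $\rho(\theta)$.

Conversely, let $f$ be the product of the equations of the lines of $\cB$, and
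let $\ell$ be a factor vanishing at $p$. Take a derivation $\partial$ of
degree $0$ with $\partial(\ell)=0$ and $\partial(\alpha)=1$. Then
$(f/\ell)\partial$ lies in $D(\cB)$. Its image $f/\ell \bmod \alpha$ has order
exactly $\mu_p-1$ at $p$, and has no zero away from the $n$ points.
\end{proof}

The lemma gives an exact sequence:
\[
0\to\cT_{\cB\cup\{H\}}\to\cT_\cB\to\cO_H(n-|\cB|)\to 0.
\]
The Chern polynomial of $\cO_H(-e)$ is $1+t+(e+1)t^2$. So, by induction from
the case of one line, we get the familiar formulas:
\begin{equation}\label{step}
c_1(\cB)=1-|\cB|,\qquad c_2(\cB\cup\{H\})=c_2(\cB)+n(\cB,H)-1,
\end{equation}
and therefore, with a sum over the multiple points of $\cB$:
\begin{equation}\label{count}
c_2(\cB)=\sum_p(\mu_p-1)-|\cB|+1.
\end{equation}

\begin{lem}\label{add}
Assume that $\cB$ is free with exponents $a\le b$ and that $n\le b+1$. Then
one of the following holds:
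\begin{enumerate}[i)]
\item $n=b+1$ and $\cB\cup\{H\}$ is free with exponents $(a+1,b)$;
\item $n=a+1$ and $\cB\cup\{H\}$ is free with exponents $(a,b+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_1,\theta_2$ be a basis of $D(\cB)$ of degrees $a,b$. Since
$|\cB|=a+b+1$, Lemma \ref{gcd} gives $\rho(\theta_i)=g_i\beta$, where
$g_1,g_2$ are coprime forms of degrees $n-1-b\le 0$ and $n-1-a$.

If $g_1\ne0$, it is a constant and $n=b+1$. Subtracting a multiple of
$\theta_1$ from $\theta_2$, we may assume $g_2=0$. Then
$\alpha\theta_1,\theta_2$ is a basis of $\ker(\rho)$.

If $g_1=0$, coprimality makes $g_2$ a non-zero constant. So $n=a+1$, and
$\theta_1,\alpha\theta_2$ is a basis of $\ker(\rho)$.
\end{proof}

\section{Freeness from a point of high multiplicity}\label{high}

We now come to the criterion of Faenzi and Vall\`es. The field $\kk$ is still
arbitrary.

\begin{THM}\label{main}
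Suppose that $\cA$ consists of $m=2k+r+1$ lines, for integers $k,r\ge0$, and
that one of its points has multiplicity $h\in[k,k+r+1]$. Then the equality
$c_2(\cA)=k(k+r)$ is necessary and sufficient for $\cA$ to be free with
exponents $(k,k+r)$.
\end{THM}

\begin{eg}
The Hesse arrangement, also considered in \cite{FV}, has $12$ lines, $9$
quadruple points and $12$ double points. By \eqref{count} we have
$c_2=27+12-11=28$, so the theorem applies with $h=k=4$ and $r=3$.
\end{eg}

It is convenient to prove a statement in which the exponents are not
prescribed.

\begin{prop}\label{greedy}
Let $\cA$ be an arrangement of $m$ lines with a point $P$ of multiplicity
$h\ge1$, and set $\varphi(t)=t(m-1-t)$. If
\[
c_2(\cA)\le\max\{\varphi(h-1),\varphi(h)\},
\]
then $\cA$ is free.
\end{prop}

\begin{proof}
Call a sub-arrangement of $\cA$ {\it good} if it contains the $h$ lines
through $P$ and is free with exponents $a\le b$ such that:
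\[
b=h-1\qquad\text{or}\qquad a\ge h-1.
\]
By Lemma \ref{add}, used repeatedly with $n=1$, the pencil of the $h$ lines
through $P$ is free with exponents $(0,h-1)$, so it is good. Let $\cB$ be a
maximal good sub-arrangement, with exponents $a\le b$. We assume that
$s=|\cA\setminus\cB|=m-1-a-b$ is positive, and look for a contradiction.

We first check that $n(\cB,H)\ge b+2$ for all $H\in\cA\setminus\cB$.
Otherwise Lemma \ref{add} applies to some $H$, and $\cB\cup\{H\}$ is free. If
$a\ge h-1$, both of its exponents are at least $h-1$. If $a<h-1$, note that
$n(\cB,H)\ge h>a+1$ because $H$ misses $P$, so its exponents are $a+1\le b$,
with $b=h-1$. Either way $\cB\cup\{H\}$ is good, against maximality.

Now add the $s$ missing lines in any order. By \eqref{step}, each of them
raises $c_2$ by at least $b+1$. Hence:
\[
c_2(\cA)\ \ge\ ab+s(b+1)\ =\ \varphi(b)+s\ =\ \varphi(b+1)+(b+1-a),
\]
so $c_2(\cA)$ exceeds both $\varphi(b)$ and $\varphi(b+1)$. If $b=h-1$, this
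contradicts the hypothesis. If $b\neq h-1$, then $a\ge h-1$, so
$h\le b\le m-1-h$. Since $\varphi$ is concave and $\varphi(t)=\varphi(m-1-t)$,
we get $\varphi(b)\ge\max\{\varphi(h-1),\varphi(h)\}$, and the hypothesis is
contradicted again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is clear. Assume $c_2(\cA)=k(k+r)$. One of $h-1$ and $h$ lies in the
interval $[k,k+r]$, on which $\varphi\ge k(k+r)$. So $\cA$ is free by
Proposition \ref{greedy}. Its exponents have sum $2k+r$ and product $k(k+r)$,
hence they are $k$ and $k+r$.
\end{proof}

\begin{rmk}
The proof is constructive. Start from the pencil, and at each step add any
line of $\cA$ to which Lemma \ref{add} applies. Whatever the choices, one
reaches $\cA$, together with a basis of $D(\cA)$. In particular $\cA$ is
inductively free; compare \cite[\S 2]{ACKN}.
\end{rmk}

\section{Arrangements of at most $12$ lines}\label{few}

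In this section $\kk$ has characteristic zero.

\begin{THM}\label{twelve}
Let $\cA$ and $\cA_0$ be arrangements of $m\le12$ lines with the same
combinatorial type. If $\cA_0$ is free, then so is $\cA$.
\end{THM}

Theorem \ref{main} will leave three cases. For these we use an idea from
\cite{FV}, see also \cite[Theorem 1.12]{Dim25}: a derivation of low degree
forces certain multiple points to be collinear. The following lemma rules out
the resulting configurations.

\begin{lem}\label{slopes}
Consider $\nu$ non-vertical lines in the affine plane over $\kk$, and let $X$
be the set of abscissae of their intersection points.
\begin{enumerate}[i)]
\item If the lines have exactly two slopes, then $|X|\ge\nu-1$.
\item If they have exactly three slopes and $\nu=7$, then $|X|\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the lines of slope $\lambda_i$ as $y=\lambda_ix+c$, with $c\in C_i$. For
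$i\ne j$ we have:
\[
X\supseteq\frac{C_i-C_j}{\lambda_j-\lambda_i},
\qquad |C_i-C_j|\ge|C_i|+|C_j|-1.
\]
The inequality is classical: the additive group generated by $C_i\cup C_j$ is
free, so it can be ordered, and then the sets $C_i-\max C_j$ and
$\max C_i-C_j$ share just one element. This proves i).

For ii), assume $|X|\le4$. Then $|C_i|+|C_j|\le5$ for $i\ne j$, so we may take
$|C_1|=3$ and $C_j=\{c_j,c_j+d_j\}$ for $j=2,3$. Since $|C_1-C_j|\le4$, the
sets $C_1$ and $C_1+d_j$ share two elements. So $C_1$ is an arithmetic
progression of step $d_j$, and $X$ is a four-term progression of step
$d_j/(\lambda_j-\lambda_1)$. The step of a progression is unique up to sign.
Thus $d_3=\pm d_2$ and, as $\lambda_2\ne\lambda_3$, we get
$\lambda_3-\lambda_1=-(\lambda_2-\lambda_1)$. Now $C_2-C_3$ provides two
elements of $X$ with difference:
\[
\frac{d_2}{\lambda_2-\lambda_3}=\frac12\cdot\frac{d_2}{\lambda_2-\lambda_1}.
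\]
This is half the step of $X$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
Let $(k,k+r)$, with $r\ge0$, be the exponents of $\cA_0$. By \eqref{count} we
have $c_2(\cA)=k(k+r)$. Let $P$ be a point of $\cA$ of maximal multiplicity
$h$, and let $P_0$ be a corresponding point of $\cA_0$. We may assume that
both are $\{x=y=0\}$. If $F$ is the product of the equations of the lines of
$\cA_0$ missing $P_0$, then $F\partial_z$ is a non-zero element of
$D(\cA_0)_{m-h}$. So $m-h\ge k$, that is, $h\le k+r+1$. By Theorem \ref{main}
we may therefore assume $h\le k-1$, and then $m\ge2h+3$.

Counting pairs of lines, and using \eqref{count} and
$c_2(\cA)\le(m-1)^2/4$, we find:
\[
m(m-1)=\sum_p\mu_p(\mu_p-1)\le h\,(c_2(\cA)+m-1)\le\tfrac14\,h(m-1)(m+3).
\]
Thus $(4-h)m\le3h$. Since $2h+3\le m\le 12$, the pair $(m,h)$ is $(9,3)$,
$(11,4)$ or $(12,4)$. In all three cases $k=h+1$ and $r\le1$.

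Call a multiple point $Q$ of $\cA$ {\it stray} if it lies on none of the $h$
lines through $P$, and let $N$ be the sum of $\mu_Q-1$ over the stray points.
In the sum \eqref{count}, the point $P$ contributes $h-1$, and the other
points of each line through $P$ contribute $m-h$ in total. So:
\begin{equation}\label{stray}
c_2(\cA)=(h-1)(m-h)+N.
\end{equation}
Our three cases are then the following:
\[
\begin{array}{c|c|c|c|c}
m & h & (k,k+r) & m-h & N\\ \hline
9 & 3 & (4,4) & 6 & 4\\
11 & 4 & (5,5) & 7 & 4\\
12 & 4 & (5,6) & 8 & 6
\end{array}
\]

\begin{claim}\label{vanishing}
We have $D(\cA)_h=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{vanishing}]
Suppose that $\theta\in D(\cA)_h$ is non-zero. If $\Delta_P(\theta)$ were
zero, then $\theta$ would equal $v\partial_z$ modulo the Euler derivation, for
a form $v$ of degree $h$. This form would be divisible by the equations of the
$m-h>h$ lines missing $P$, hence zero. So $\Delta_P(\theta)=gu$, where $g$ is
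the product of the equations of the $h$ lines through $P$ and $u$ is a
non-zero linear form. Set $L=\{u=0\}$.

Let $Q$ be a stray point. The line $H=PQ$ is not in $\cA$, and we may choose
$x,y$ so that $H=\{y=0\}$. On $H$ we have $gu=x\rho(\theta)$, and $g(Q)\ne0$.
By Lemma \ref{gcd}, the restriction of $u$ to $H$ vanishes at $Q$ to order at
least $\mu_Q-1$. Therefore {\it all stray points lie on $L$, and they are all
double points unless $P\in L$}. There are three possibilities.

\begin{enumerate}[i)]
\item {\it $P\notin L$ and $L\notin\cA$.} The $N$ stray points lie on $2N$
distinct lines of $\cA$ missing $P$. But the table shows $2N>m-h$.

\item {\it $P\notin L$ and $L\in\cA$.} Then $\cA\setminus\{L\}$ has no stray
point. Neither has the corresponding sub-arrangement
$\cA_0\setminus\{L_0\}$, with respect to $P_0$. By \eqref{stray} and
Proposition \ref{greedy}, both applied to $\cA_0\setminus\{L_0\}$, this
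sub-arrangement is free with exponents $(h-1,m-1-h)$. Multiplying its
generator of degree $h-1$ by the equation of $L_0$, we get
$D(\cA_0)_h\ne0$. This is impossible since $h<k$.

\item {\it $P\in L$.} Then $L\notin\cA$, because $L$ contains a stray point.
So the $m-h$ lines missing $P$ meet $L$ in exactly $m-h-N$ points. Take $L$ as
the line at infinity and $P$ as the vertical direction. According to the case,
we have $6$ non-vertical lines with two slopes, $7$ with three slopes, or $8$
with two slopes. Their affine intersection points are not stray, so they lie
on the $h\le4$ vertical lines of $\cA$. This contradicts
Lemma \ref{slopes}.\qedhere
\end{enumerate}
\end{proof}

We conclude by a standard argument, also used in \cite[\S 2]{FV}. The bundle
$E=\cT_\cA(k)$ has $c_1(E)=-r\in\{0,-1\}$ and $c_2(E)=0$, and
$\HH^0(E(-1))=0$ by the claim. By Serre duality
$\HH^2(E)\simeq\HH^0(E(r-3))^*=0$, while $\chi(E)=2-r>0$ by Riemann--Roch. So
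$E$ has a non-zero section. It vanishes on no curve, as $\HH^0(E(-1))=0$, and
hence nowhere, as $c_2(E)=0$. Thus $E$ is an extension of $\cO_{\PP^2}(-r)$ by
$\cO_{\PP^2}$. Such an extension splits, so $\cA$ is free.
\end{proof}

\end{document}
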